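# Sharp coupling thresholds and levitation of magnetized particles around magnetized Kerr-MOG black holes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how strongly a magnetic dipole can couple to an asymptotically uniform magnetic field and still orbit a black hole in modified gravity (MOG). It has been reported that no stable circular orbit survives around a Schwarzschild-MOG black hole when the magnetic coupling parameter satisfies $\beta\ge1$. We use an exact test field and the unexpanded dipole action, and set $\beta_c=1/(1+\alpha)$, or $\beta_c=1$ if the MOG vector force is neglected. We prove that stable circular orbits exist for every spin when $\beta<2\beta_c$, and that this bound is sharp for nonrotating holes. Bound equatorial orbits exist if and only if $\beta<\beta_c$, provided the spin is at most $2/\sqrt5$ of its extremal value. Faster holes can violate this bound, but none has bound equatorial orbits for $\beta\ge2\beta_c$. Finally, a dipole can rest in stable equilibrium above the pole of every Kerr-MOG black hole except the Schwarzschild one.

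## 1 Introduction

Scalar-tensor-vector gravity, or MOG, was proposed as an alternative to dark matter [1]. It enhances the gravitational constant by a factor $1+\alpha$ and adds a repulsive vector force. Its Schwarzschild-MOG and Kerr-MOG black holes were obtained in [2].

Wald [3] found the uniform test magnetic field around a Kerr black hole. His construction requires a Ricci-flat metric, so it must be corrected in MOG. The corrected field was given to first order in the spin in [4], and for the nonrotating hole in [5].

The orbits of magnetic dipoles in Wald's field were first studied by de Felice and Sorge [6], and extended to the Kerr metric in [7]. Haydarov et al. [8] treated the Schwarzschild-MOG black hole. From an approximate equatorial analysis without the vector force, they concluded that circular orbits cannot be stable for $\beta=2\mu B_0/m\ge1$. Here $\mu$ and $m$ are the magnetic moment and mass of the particle, and $B_0$ is the asymptotic field. They also asked how far $\beta$, $\alpha$ and the spin can mimic one another.

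Murodov et al. [9] added the vector force and the corrected field. Rotating holes were considered in [10] for MOG and in [11, 12] for general relativity. These works mainly compute equatorial orbits for selected parameter values. To our knowledge, none proves a sharp threshold in $\beta$. Off-equatorial circular orbits are familiar for charged particles [13], and we show that for dipoles they decide the threshold.

The paper is arranged as follows. Section 2 gives the field, the action and some inequalities. Section 3 treats circular orbits at any latitude, and Sect. 4 treats equatorial motion with spin. Levitation is derived in Sect. 5 and applications are discussed in Sect. 6. Section 7 collects the results and the questions left open.

The signature is $(-,+,+,+)$ and $G_N=c=1$. Lengths are measured in units of $(1+\alpha)M$, and $\alpha\ge0$.

## 2 Magnetized particle motion around Kerr-MOG black holes in magnetic field

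### 2.1 Spacetime and magnetic field

Put $q=\alpha/(1+\alpha)$, and let the spin satisfy $0\le a\le a_{\max}=\sqrt{1-q}$. We write $e=a^2+q$, $s=\sin\theta$, $y=\cos\theta$, $\zeta=r+iay$, $\Sigma=|\zeta|^2$ and $\Delta=r^2-2r+e$. With

$$\chi_1=dt-as^2d\phi,\qquad \chi_2=(r^2+a^2)d\phi-a\,dt,$$

the Kerr-MOG metric [2] has the orthonormal coframe

$$\omega^0=\sqrt{\Delta/\Sigma}\,\chi_1,\quad \omega^1=\sqrt{\Sigma/\Delta}\,dr,\quad \omega^2=\sqrt\Sigma\,d\theta,\quad \omega^3=s\chi_2/\sqrt\Sigma .$$

In this frame, and in units of $B_0$, we take the poloidal field

$$B_r+iE_r=\frac{P}{\zeta^2},\qquad B_\theta+iE_\theta=-\frac{s\sqrt\Delta}{\zeta},\qquad P=(r^2-e)y+ia(r-1)(1+y^2). \tag{1}$$

It can be generated from the Kerr–Newman Ernst potentials used in [14], but a direct check is short. The complex two-form built from the field tensor and its dual is

$$\mathcal F=dr\wedge\Big(\frac{s^2}{\zeta}\chi_2-\frac{iP}{\zeta^2}\chi_1\Big)-dy\wedge\Big(\frac{P}{\zeta^2}\chi_2+\frac{i\Delta}{\zeta}\chi_1\Big).$$

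Maxwell's equations $d\mathcal F=0$ reduce to

$$\partial_rP=-\zeta^2\partial_y(s^2/\zeta)=2ry+ia(1+y^2),\qquad \partial_yP=\zeta^2\partial_r(\Delta/\zeta)=r^2-e+2iay(r-1),$$

and both hold. The field is regular on the axis and the future horizon, and is uniform at infinity. It carries no charge, since the $dy\wedge d\phi$ component of $\operatorname{Im}\mathcal F$ tends to $a(3y^2-1)$, which integrates to zero.

For $q=0$ this is Wald's field. For $a=0$ it follows from the potential $\frac12B_0(r^2-q)s^2$ of [5]. That potential gives $B_r=(1-q/r^2)y$; the opposite sign of $q$ is printed for this component in [5, 9].

### 2.2 Action of the particle

As in [6, 8], the dipole couples to the magnetic field $B_u$ in its own rest frame. We assume that it stays parallel ($\mu>0$) or antiparallel ($\mu<0$) to that field. The action is

$$I=-\int(m-\mu B_u)\,d\tau-m\int\frac{kr}{\Sigma}\chi_1 . \tag{2}$$

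The last term is the vector force. In MOG $k=q$, while [8] corresponds to $k=0$, and we treat both choices. On an equatorial orbit the rest-frame field is normal to the plane. There the dipole keeps its direction, as in [8], and $B_u$ is the signed normal component.

The kinetic momentum $\pi$ derived from (2) satisfies $\pi\cdot u=-(m-\mu B_u)$, and its part orthogonal to the four-velocity $u$ is $O(\mu)$. Hence $\pi^2=-(m-\mu B_u)^2+O(\mu^2)$. This is the Hamilton–Jacobi equation used in [8] to first order in $\mu$. We work with (2) without expanding it.

Define

$$b=\beta/2,\qquad \beta_c=1-k,\qquad \beta_*=2\beta_c .$$

If $\mathbf v$ is the velocity in the frame $\omega^a$, the Lorentz transformation of the field gives

$$\frac{dI}{m}=\Big[-\sqrt{1-\mathbf v^2}+b\sqrt{|\mathbf B-\mathbf v\times\mathbf E|^2-(\mathbf v\cdot\mathbf B)^2}\Big]\omega^0-\frac{kr}{\Sigma}\chi_1 . \tag{3}$$

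A circular orbit has constant $r$ and $\theta$. We call it *stable* if it is a strict local minimum of the energy at fixed angular momentum. It is then nonlinearly stable against both radial and vertical perturbations.

### 2.3 Auxiliary inequalities

Let $x=1/r$, and let a prime denote $\partial_x$. We use the operator $\mathcal D=x\partial_x^2-\partial_x$, which equals $x\partial_x^2$ at a critical point. Put

$$\delta=1-e,\quad z=1-ex,\quad N=\frac{\sqrt\Delta}{r},\quad G=-N'=\frac zN,\quad H=\mathcal DN=G-\frac{\delta x}{N^3}=\frac{1-xG^2}{N}.$$

We have $N^2=(1-x)^2-\delta x^2$, $1-N^2=x(1+z)$ and $z^2-N^2=\delta(1-N^2)$. Outside the horizon, therefore, $0<x<1$, $0<N\le1-x\le z$ and

$$0\le G-1=\frac{\delta x(1+z)}{N(z+N)}\le\frac{\delta x}{N^2}.$$

Using $1-N\ge x$ and $1+z^2/(z+N)\ge3z/2$, we obtain

$$1-H=\frac{\delta x}{N^3}\,\frac{z(1-N^2)+N(1-N)}{z+N}\ \ge\ \frac{3\delta x^2G}{2N^2}\ \ge\ x(G-1)\ge0. \tag{4}$$

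Next let $w=Jx+p$, with $J$ constant and $p\propto x^2$, and put $\gamma=\sqrt{1+w^2}$, $v=w/\gamma$. Then $xw'=w+p$, $x\mathcal Dw=p-w$, $\gamma'=vw'$ and $\mathcal D\gamma=xw'^2/\gamma^3+v\mathcal Dw$. The product rule gives

$$\mathcal D(N\gamma)=\Gamma+\frac{pv}{x}\big[(3-2v^2)N-2xG\big]+\frac{Np^2}{x\gamma^3},\qquad \Gamma=\gamma\Big(H-2Gv^2-\frac{Nv^4}{x}\Big). \tag{5}$$

Since $H\le G$ and $\gamma(1-2v^2)=2/\gamma-\gamma\le1-\frac32v^2$, we have the two bounds

$$\Gamma\le\gamma H,\qquad \Gamma\le H+G(\gamma-1-2\gamma v^2)\le H-\tfrac32Gv^2 . \tag{6}$$

## 3 Circular orbits at arbitrary latitude

### 3.1 The case $\beta<\beta_*$

Here $\sigma=1-k-b>0$, and so $b<1$. The spin is arbitrary. At large $r$, Eq. (1) gives $|\mathbf B|^2=1-2xs^2+O(x^2)$ and $\mathbf E=O(x)$. The frame $\omega^a$ moves with speed $O(x)$ relative to static observers.

Rescale $r=R/\epsilon^2$ and $t=T/\epsilon^3$. Equation (3) becomes

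$$\frac1{\epsilon^2}\Big(\frac1m\frac{dI}{dt}+1-b\Big)=\frac12\big(|\dot{\mathbf R}|^2-b\dot Z^2\big)+\frac{\sigma-bs^2}{R}+O(\epsilon), \tag{7}$$

where $Z=R\cos\theta$ and a dot is $d/dT$. The left side is analytic in $\epsilon$ and the scaled variables. The remainder is therefore small, with all its derivatives, on compact sets.

At $\epsilon=0$ and scaled angular momentum $\ell\ne0$, the Hamiltonian is a positive quadratic form in $(p_R,p_\theta)$ plus the potential

$$\frac{\ell^2}{2R^2s^2}-\frac{\sigma-bs^2}{R}.$$

Where $\sigma>bs^2$, the potential has a nondegenerate minimum in $R$, with value $-s^2(\sigma-bs^2)^2/(2\ell^2)$. This value has a strict minimum in $\theta$ at

$$\sin^2\theta=\begin{cases}1,&\beta\le\beta_*/4,\\ (\beta_*-\beta)/(3\beta),&\beta_*/4<\beta<\beta_*.\end{cases} \tag{8}$$

For small $\epsilon$, the implicit function theorem lets us minimize the exact Hamiltonian locally over $(R,p_R,p_\theta)$. The result is an analytic function of $\theta$, uniformly close to its limit. It therefore has a local minimum near (8), which is strict because the function is analytic and not constant. This minimum is a stable circular orbit.

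### 3.2 The case $\beta\ge\beta_*$ and $a=0$

Now $\mathbf E=0$ and $\mathbf B=(hy,-Ns,0)$, where $h=1-qx^2=N^2+2xz>N$. Write $B=|\mathbf B|\le h$ and $S=NB$.

We eliminate $\dot\phi$ using the specific angular momentum $L$. With $w=Lx/s$ and poloidal velocity $\mathbf v_p$, the Routhian is

$$-N\gamma\sqrt{1-\mathbf v_p^2}+bN\sqrt{B^2-(\mathbf v_p\cdot\mathbf B)^2}-kx=-U+\frac N2\Big[\gamma\mathbf v_p^2-\frac bB(\mathbf v_p\cdot\mathbf B)^2\Big]+O(\mathbf v_p^4),$$

where

$$U=N\gamma+kx-bS. \tag{9}$$

Circular orbits and static equilibria are the critical points of $U$. On the axis we set $w=0$. Until the end of the argument we exclude the Schwarzschild axis, $q=s=0$.

At fixed $\theta$, regard $S$ as a function of $N$. The condition $U'=0$ reads

$$bS_N=\gamma\Big(1-\frac{Nv^2}{xG}\Big)-\frac kG\le\gamma . \tag{10}$$

Since $B$ increases strictly with $N$, we have $S_N>B$, and hence $bB<\gamma$. The kinetic form is thus positive definite at every critical point, and there are no gyroscopic terms. It follows that $U''<0$ implies exponential instability.

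By (5), at a critical point

$$xU''=\Gamma-k-b\,\mathcal DS. \tag{11}$$

The function $S$ is the Euclidean norm of $(yX,sY)$, with $X=Nh$ and $Y=N^2$. The Cauchy–Schwarz inequality gives

$$S\,\mathcal DS\ge y^2X\mathcal DX+s^2Y\mathcal DY,\qquad SS_{NN}\ge y^2XX_{NN}+s^2YY_{NN}. \tag{12}$$

We distinguish two regions.

*The region $H>0$.* Here $\mathcal DY=2$ and $\mathcal DX=hH+4qx^2G\ge H+3qx^2G$. Put $\xi=xG^2$. Then $x\le\xi<1$, so $1-\xi\le z$, and

$$hH=N(1-\xi)(1+2\xi/z)\le N(1+\xi)<2N .$$

With $B\le h$, the first inequality in (12) yields

$$\mathcal DS\ge y^2\mathcal DX+2s^2N/h>H.$$

Equations (4), (6) and (11), together with $b\ge1-k$, give

$$xU''<H-k-(1-k)H=-k(1-H)\le0 .$$

*The region $H\le0$.* Here $N^2\le xz^2$. Using $dx/dN=-N/z$, we find

$$X_{NN}=\frac{2qN}{z^3}\,(3xz^2-N^2),$$

which is positive for $q>0$ and zero for $q=0$. Since $Y_{NN}=2$, Eq. (12) gives $S_{NN}>0$. The chain rule gives $\mathcal DS=HS_N+xG^2S_{NN}$. By (6), (10) and (11),

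$$xU''\le(\gamma-bS_N)H-bxG^2S_{NN}<0 .$$

On the Schwarzschild axis $U=(1-b)N$. It has no critical point unless $b=1$, when it is constant, so it has no strict minimum. We have proved the following.

**Result 1.** *For every $\alpha\ge0$, every spin and every $\beta<\beta_*$, stable circular orbits exist at arbitrarily large radii, with limiting latitude (8). For $a=0$ and $\beta\ge\beta_*$, every circular orbit at every latitude is exponentially unstable. So is every static equilibrium, apart from the neutral ones on the axis when $\alpha=0$ and $\beta=2$.*

## 4 Bound orbits in the equatorial plane

### 4.1 Radial motion

On the equator $\omega^0=N\chi_1$, $\omega^3=x\chi_2$, $B_\theta=-N$ and $E_r=ax(1-x)$. In frame components, therefore, $B_u=B_0[Nu^0+ax(1-x)u^3]$. The canonical momentum per unit mass is the one-form

$$u+(bN^2-kx)\chi_1+abx^2(1-x)\chi_2 .$$

Denote its conserved $t$ and $\phi$ components by $b-\mathcal E$ and $L$, and put $J=L-a\mathcal E$. Substituting $dt=x^2[(r^2+a^2)\chi_1+a\chi_2]$ and $d\phi=x^2(a\chi_1+\chi_2)$, we find

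$$u^3=w=Jx+abx^2,\qquad Nu^0=\mathcal E-(k+2b)x-(aJ-bq)x^2 .$$

The normalization of $u$ then gives

$$\Big(\frac{dr}{d\tau}\Big)^2=(\mathcal E-V)(\mathcal E-V+2N\gamma),\qquad V=(k+2b)x+(aJ-bq)x^2+N\gamma . \tag{13}$$

Future-directed motion requires $\mathcal E\ge V$. By a *bound orbit* we mean an oscillation between two distinct radii outside the horizon. Such orbits exist exactly when $V$ has a local minimum for some $J$. A critical point with $V''<0$ is an exponentially unstable circular orbit.

Suppose first that $\beta<\beta_c$, and put $x=\eta/J^2$. As $J\to\infty$,

$$J^2(V-1)\to(\beta-\beta_c)\eta+\tfrac12\eta^2$$

locally uniformly. Bound orbits therefore exist for every spin.

### 4.2 The case of strong coupling

Let $b>0$ and $\kappa=bN/\gamma$. The condition $V'=0$ is

$$\kappa\big[2z+2a^2x(1-x)+axNv\big]=z-2aNv-\frac{N^2v^2}{x}-\frac{kN}{\gamma}. \tag{14}$$

At such a point, Eq. (5) with $p=abx^2$ gives

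$$xV''=\Gamma-k+b(\Lambda-2),\qquad \Lambda=axv\big[(3-2v^2)N-2xG\big]+\kappa a^2x^3(1-v^2). \tag{15}$$

We show in four steps that $V''<0$.

*Step 1: bounds from (14).* If $v\ge0$, then $\kappa\le\frac12$, strictly when $v>0$. Since $xN\le\frac14$ and $v(3-2v^2)\le\sqrt2$,

$$\Lambda\le\tfrac{\sqrt2}{4}+\tfrac12<1\qquad(v\ge0). \tag{16}$$

If $v\le0$, then

$$\kappa\le\frac{z+2aN}{2z+2a^2xN-axN}.$$

Because $ax(z+N)\le2z$, this implies $ax\kappa\le1$. Also

$$\Lambda\le\bar\Lambda(\kappa)\equiv2ax^2G|v|+\kappa a^2x^3(1-v^2)\qquad(v\le0). \tag{17}$$

*Step 2: $\kappa\ge\frac12$ or $\Lambda\ge2$.* By Step 1 we have $v\le0$. Equations (6), (15) and (17) give

$$\frac N\gamma\,xV''\le\Psi(\kappa)\equiv1-xG^2+\kappa\big[\bar\Lambda(\kappa)-2\big].$$

Suppose $\kappa\ge\frac12$ and $ax\kappa\le1$. Then $\Psi$ decreases with $G$ for $G\ge1$, so

$$\Psi(\kappa)\le1-x+\kappa\big[ax^2(1+2|v|-v^2)-2\big]\le1-x-2\kappa(1-x^2)<0 .$$

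If instead $\kappa<\frac12$ and $\Lambda\ge2$, then $\Psi(\kappa)\le\Psi(\frac12)<0$. In both cases $V''<0$.

From now on $\kappa<\frac12$ and $\Lambda<2$. We may then replace $b$ in the term $b(\Lambda-2)$ of (15) by any lower bound.

*Step 3: $\beta\ge\beta_c$ and $a\le(2/\sqrt5)\,a_{\max}$.* The spin condition is equivalent to $a^2\le4\delta$, and it implies $\delta>0$. Using $b\ge(1-k)/2$,

$$xV''\le\Gamma-1+\tfrac12(1-k)\Lambda .$$

The square bracket in (15) is a difference of two positive terms, each at most $3G$. Hence $\Lambda\le3axG|v|+\frac12a^2x^3$. We insert (6), maximize over $|v|$, and apply (4):

$$xV''\le H-1+\tfrac38a^2x^2G+\tfrac14a^2x^3\le-\delta x^2\Big[\tfrac32G\big(N^{-2}-1\big)-x\Big]<0 .$$

The last inequality uses $G\ge1$ and $N^{-2}-1\ge x$.

*Step 4: $\beta\ge\beta_*$ and any spin.* Using $b\ge1-k$,

$$xV''\le\Gamma-1+(1-k)(\Lambda-1).$$

If $\Lambda<1$ this is negative, because $\Gamma\le1$. Otherwise $v<0$ by (16), and Eqs. (6) and (17) give

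$$xV''\le\Gamma+\Lambda-2<H-2+G\big(2x|v|-\tfrac32v^2\big)+\tfrac12(1-v^2).$$

Write $G=1+(G-1)$ and use $2x|v|-\frac32v^2\le\frac23x^2\le x$. By (4),

$$xV''<\big[H-1+x(G-1)\big]-2\big(|v|-\tfrac12\big)^2\le0 .$$

### 4.3 The case of rapid rotation

The spin restriction in Step 3 cannot be removed. Expand (13) as

$$V=1+(\beta-\beta_c)x+V_2x^2+V_3x^3+O(x^4),$$

$$2V_2=J^2+2aJ-\delta-2bq,\qquad 2V_3=2abJ-J^2-\delta .$$

Set $\beta=\beta_c$, and suppose that $V_3>0$ at the larger root $J$ of $V_2=0$. Lowering $J$ slightly makes $V_2$ small and negative. This creates a nondegenerate minimum near $x=-2V_2/(3V_3)$, which persists when $\beta$ is raised slightly.

For $k=0$ the root is $J=1-a$, and

$$2V_3=q-(1-a)(2-a).$$

Take $\alpha=4/5$, so that $q=4/9$ and $a_{\max}=\sqrt5/3$. Then $V_3>0$ for every $a>2/3=(2/\sqrt5)\,a_{\max}$.

For $k=q$ and $a=a_{\max}$, the root is $J=a(\sqrt{1+q}-1)$. Here $2V_3=aJ(2-q-\sqrt{1+q})$, which is positive for $0<\alpha\le2$.

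For the extremal Kerr hole at $\beta=1$, we have $V=1+Jx^2+(1-x)(\gamma-1)$. When $J<0$ is small, $V<1$ near $x=0$ while $V(\frac12)>1$. There is again a well, and it survives a small increase of $\beta$.

**Result 2.** *For $a\le(2/\sqrt5)\,a_{\max}\approx0.894\,a_{\max}$, bound equatorial orbits exist if and only if $\beta<\beta_c$. For any spin, they exist when $\beta<\beta_c$ and do not exist when $\beta\ge\beta_*$. In both ranges of nonexistence, every equatorial circular orbit is exponentially unstable. Rapidly rotating holes can have bound orbits with $\beta>\beta_c$. For $k=0$, no constant larger than $2/\sqrt5$ works for all $\alpha$.*

## 5 Levitation on the symmetry axis

On the northern axis, Eq. (1) gives

$$B_r=1-\frac{q(r^2-a^2)+4a^2r}{(r^2+a^2)^2}.$$

Both the spin and the MOG parameter weaken the field at large distances. For $q=0$ this is the known flux expulsion by a rotating hole [15]. An aligned dipole is attracted to stronger field, so it is pushed outward.

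By (3), the energy per unit mass of a particle at rest on the axis is

$$U_0=\sqrt{\frac{\Delta}{r^2+a^2}}\,(1-bB_r)+\frac{kr}{r^2+a^2}.$$

Let $\sigma=(\beta_*-\beta)/2$ be small and positive. For $\alpha>0$,

$$U_0'=-\sigma+2Cx+O(x^2),\qquad C=bq-\tfrac12(1-b)(1-q).$$

At $\sigma=0$ we have $C=q$ for $k=0$, and $C=q(1-q)/2$ for $k=q$. Both values are positive. For $\alpha=0$ and $a>0$,

$$U_0'=-\sigma\,[1+O(x)]+12ba^2x^2\,[1+O(x)].$$

In either case $U_0$ has a strict minimum. As $\beta\to\beta_*$ from below, it lies at

$$r\simeq\frac{4C}{\beta_*-\beta}\quad(\alpha>0),\qquad r\simeq a\sqrt{\frac{24}{2-\beta}}\quad(\alpha=0). \tag{18}$$

It remains to check the transverse directions and the kinetic energy. Near the axis and at small $x$, the energy of a static particle is analytic in $(x,s^2)$. It equals $1-b-(\sigma-bs^2)x+O(x^2)$. Its derivative with respect to $s^2$ is $bx+O(x^2)>0$, so the minimum is strict in all three directions.

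On the axis, Eq. (3) gives a longitudinal inertia proportional to $1-bB_r$ and a transverse inertia proportional to $1+bE_r^2/B_r$. Both are positive at large $r$. Terms linear in the velocity do not contribute to the energy. The equilibrium is therefore a strict energy minimum, and is Lyapunov stable.

For $a=0$ and $\alpha>0$ we can give the whole range of $\beta$. On the axis, Eq. (9) yields

$$U'=(hG+2qxN)\,[\,b-b_0(x)\,],\qquad b_0(x)=\frac{z-kN}{hz+2qxN^2}.$$

The function $b_0$ starts at $1-k$, initially decreases because $C>0$, and ends at $1/h>1$ on the horizon.

- If $\min b_0<b<1-k$, then $U'$ changes sign from negative to positive. The resulting minimum is transversally stable because $h>N$, and its kinetic form is positive by (10).
- If $b\le\min b_0$, then $U$ is monotonic.
- If $b\ge1-k$, Result 1 excludes stability.

For $a=\alpha=0$, the potential $U_0=(1-b)N$ never has a strict minimum.

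**Result 3.** *A stable static equilibrium on the axis exists for some $\beta$ if and only if $(a,\alpha)\ne(0,0)$. It then exists for all $\beta$ in an interval just below $\beta_*$, at the radius (18). For $a=0$ and $\alpha>0$, it exists exactly when $2\min b_0<\beta<\beta_*$.*

This has no Newtonian analogue. In flat space the strength of a static vacuum magnetic field has no local maximum [16]. The sum of a Newtonian potential and $-\mu|\mathbf B|$, with $\mu>0$, is superharmonic and has no strict minimum.

## 6 Astrophysical applications

Reference [8] found that $\alpha$, $\beta$ and the spin can give the same innermost stable orbit. The orbits obtained here separate these parameters in principle.

With the vector force, the distant off-equatorial orbits of (8) lie on the cone

$$\sin^2\theta=\frac{2}{3(1+\alpha)\beta}-\frac13 .$$

This angle does not depend on the spin, so for known $\beta$ it determines $\alpha$. Likewise, the levitation radius (18) diverges with exponent $1$ for every $\alpha>0$, but with exponent $1/2$ for every rotating Kerr hole. No Kerr spin can mimic the MOG behaviour.

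These effects require $(1+\alpha)\beta$ of order one, or $\beta$ of order one if $k=0$. A neutron star with $\mu=10^{32}\,\mathrm{G\,cm^3}$ in a field of $10^8\,$G has $\beta=2\mu B_0/(mc^2)\sim10^{-14}$. The results describe the strong-coupling range explored in [8], and are not predictions for known objects.

## 7 Summary and Discussions

For the action (2), the bound $\beta<1$ of [8] is exact for equatorial motion around a nonrotating hole without the vector force. It is not the limit of stable motion. We have proved the following.

- The sharp threshold for stable circular orbits around a Schwarzschild-MOG black hole is $\beta_*=2/(1+\alpha)$, or $2$ without the vector force. Stable orbits exist below $\beta_*$ for every spin.
- The equatorial threshold is exactly $\beta_*/2$ up to $2/\sqrt5$ of the extremal spin, for eccentric as well as circular orbits. Faster rotation can raise it, but never above $\beta_*$.
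- Every Kerr-MOG black hole other than the Schwarzschild one can hold a dipole at rest above its pole.

We have not determined the exact equatorial threshold for $a>(2/\sqrt5)\,a_{\max}$. Nor have we excluded stable off-equatorial orbits with $\beta\ge\beta_*$ when $a\ne0$.

All statements assume a test field and an aligned dipole, with no spin–curvature force and no radiation reaction. Models that evaluate the magnetic field in a static or zero-angular-momentum frame [9, 11] have different dynamics, and our instability proofs do not apply to them.
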